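\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[Large deviations of invariant measures for generic drifts]
{Large deviations of invariant measures for generic drifts on the $d$--dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invariant measure of a diffusion on the $d$--dimensional torus as the noise vanishes. On the circle it obeys a large deviation principle whatever the drift. In higher dimension the theory of Freidlin and Wentzell requires finitely many classes of recurrent points. We prove that, in every dimension, the large deviation principle holds for a generic drift in the Sobolev space $W^{1,p}$, $d<p<\infty$, simultaneously for all nondegenerate noises. Such a drift has infinitely many attractors. Its rate functional is a uniform limit of spanning tree formulas, with an explicit error bound.

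We then show that, for each noise and a generic drift, the invariant measures themselves converge. The proof rests on an approximation theorem: the smooth fields for which finitely many hyperbolic sinks attract almost every point are dense in $W^{1,p}$. The results also hold in the little H\"older spaces. They do not cover the $C^1$ topology.

\medskip
\noindent {\sl Key words}: diffusion, invariant measure, large deviations, zero--noise limit, generic vector field.

\medskip
\noindent {\sl AMS subject classification}: 60F10, 60J60, 37C20, 82C05.
\end{abstract}

\maketitle

\section{Introduction}

Perturb a vector field $b$ on the torus $\bbT^d$ by a noise of size $\e$, and let $\mu^\e$ be the invariant density of the resulting diffusion. When $-\e^2\log\mu^\e$ has a limit, this limit is the large deviation (LD) rate functional of the stationary state. Out of equilibrium it takes the place of the energy.

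For $d=1$, Faggionato and Gabrielli \cite{FG} showed that the limit exists for every Lipschitz drift, with no assumption on its zeros, and gave a closed formula for it. Their starting point is an explicit expression for $\mu^\e$, which is not available for $d\geq2$. There one relies on the theorem of Freidlin and Wentzell \cite[Chapter 6]{FW}. It assumes that the limit sets of $b$ lie in finitely many equivalence classes, and it expresses the rate functional through spanning trees on these classes. The recent treatments by weak KAM theory \cite{GL,GH} also assume finiteness.

This assumption is a real restriction, since infinitely many attractors coexist for locally generic systems \cite{N,BD}. With infinitely many classes a spanning tree has infinitely many arrows, each with its own error, and the existence of the limit is in doubt. In related selection problems for Hamilton--Jacobi equations the limit can indeed fail to exist (see the introduction of \cite{GH}).

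We prove that the limit exists for a generic drift in any dimension, and we give a representation formula for it. Genericity is in the sense of Baire, in a space of fields with one derivative in $L^p$, for any finite $p>d$. The idea is that small perturbations in this space can force all the orbits through $N$ balls of radius $r$, with $Nr$ as small as we like. The centres of these balls then play the role of the equivalence classes.

We also consider the question, usually attributed to Kolmogorov, whether $\mu^\e$ has a weak limit (see \cite{K} for hyperbolic systems). The answer is again positive for a generic drift. To obtain it we prove, for flows and in the $W^{1,p}$ topology, the denseness of finitude of attractors that Palis \cite{P} conjectured for smooth topologies. In the $C^0$ topology such a statement follows from the density of structurally stable systems \cite{S,dO}. Generic dynamics in H\"older and Sobolev topologies has been studied in \cite{FHT}.

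Several ingredients come from earlier work. Section \ref{sec:tree} is a quantitative version of the argument in \cite{FW}. Our smallness condition is inspired by the vanishing length of the Mather quotient studied in \cite{FFR}. Perturbations that concentrate volume on the cells of a grid or of a tower appear in \cite{AA,AB}. Lemma \ref{le:neck} is a form of the Alexander trick, and the use of positive divergence to get almost everywhere convergence is as in \cite{R}.

\section{Model and results}

\subsection{Model}
Let $d\geq 2$. We consider the diffusion
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\e\,\sigma(X_t)\,dw_t
\end{equation}
on $\bbT^d$. Here $b$ is a continuous vector field, $w$ is a Wiener process in $\bbR^d$, and the \emph{noise} $\sigma$ is a smooth field of invertible matrices. We set $a=\sigma\sigma^T$. Equation \eqref{sde} is well posed in law. It has a unique invariant probability measure, with a continuous positive density $\mu^\e=\mu^\e_b$ (see \cite{BKRS}). We use the same symbol for the measure and its density.

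The action of a path and the quasipotential are
\[
I(\varphi)=\frac12\int_0^T\bigl|\sigma(\varphi)^{-1}(\dot\varphi-b(\varphi))\bigr|^2dt,
\qquad
V(x,y)=\inf I(\varphi),
\]
where the infimum is over all $T>0$ and all absolutely continuous paths from $x$ to $y$. The function $V$ satisfies the triangle inequality and $V(x,y)\leq C|x-y|$, with $C$ depending only on $\sigma$ and on a bound for $\|b\|_\infty$.

We call \emph{admissible} a Banach space $\cX$ of vector fields in which smooth fields are dense and such that $W^{1,p}\subset\cX\subset C^0$, with continuous inclusions, for some $p\in(d,\infty)$. Examples are $W^{1,p}$ itself, $C^0$, and the closure of the smooth fields in $C^\alpha$ for $0<\alpha<1$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\subsection{The LD functional of a generic drift}
Let $Q\subset\bbT^d$ be finite. For $q\in Q$, let $G\{q\}$ be the set of directed trees with vertex set $Q$ whose arrows point towards the root $q$. Define
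\begin{align}
\cT_Q(q)&=\min_{g\in G\{q\}}\sum_{(z\to z')\in g}V(z,z'),\notag\\
W_Q(x)&=\min_{q\in Q}\bigl[\cT_Q(q)+V(q,x)\bigr]-\min_{q\in Q}\cT_Q(q).\label{WQ}
\end{align}
This is the formula of Freidlin and Wentzell with the classes replaced by the points of $Q$. By an \emph{orbit} of $b$ we mean any solution of $\dot x=b(x)$; uniqueness is not assumed.

\begin{Def}
Let $r\in(0,1]$. A finite set $Q$ \emph{$r$--pierces} $b$ if every orbit defined on $[0,\infty)$ enters the open $r$--neighbourhood of $Q$. Let $\lambda(b)$ be the infimum of $|Q|\,r$ over all such pairs $(Q,r)$. We say that $b$ is \emph{thin} if $\lambda(b)=0$.
\end{Def}

Thinness does not involve the noise. Our main result is the following.

\begin{Th}\label{th:ldp}
\begin{itemize}
\item[(i)] In every admissible space the thin drifts form a dense $G_\delta$ set.
\item[(ii)] If $b$ is thin then, for every noise $\sigma$, the limit
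\begin{equation}\label{ldp}
W(x)=\lim_{\e\downarrow0}-\e^2\log\mu^\e(x)
\end{equation}
exists uniformly on $\bbT^d$. The limit is the same if $b$ is replaced in \eqref{sde} by drifts $b_\e$ converging uniformly to $b$. Moreover,
\begin{equation}\label{repr}
\|W-W_Q\|_\infty\leq C\,|Q|\,r\qquad\text{whenever $Q$ $r$--pierces $b$},
\end{equation}
with $C$ depending only on $\sigma$ and on a bound for $\|b\|_\infty$.
\end{itemize}
\end{Th}

By \eqref{ldp}, the measures $\mu^\e$ satisfy the LD principle with speed $\e^{-2}$ and rate functional $W$. By \eqref{repr}, $W=\lim W_{Q_n}$ along any sequence of $r_n$--piercing sets with $|Q_n|r_n\to0$.

A generic drift has infinitely many attractors, so the theorem of Freidlin and Wentzell does not apply to it (Remark \ref{rem:inf}). Part (i) also holds in some Osgood classes, where the drift generates a flow (Remark \ref{rem:osgood}).

\subsection{Zero--noise limits and attractors}
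The LD principle does not determine how the mass is distributed on $\{W=0\}$. Generically this distribution also has a limit.

\begin{Th}\label{th:limit}
Fix a noise $\sigma$ and an admissible space $\cX$. For a generic $b\in\cX$, the measures $\mu_b^\e$ converge weakly as $\e\downarrow0$.
\end{Th}

By a \emph{sink} we mean a hyperbolic attracting zero or periodic orbit.

\begin{Th}\label{th:sinks}
Let $p<\infty$. Every smooth vector field on $\bbT^d$ is a limit in $W^{1,p}$ of smooth fields with hyperbolic zeros for which Lebesgue almost every orbit converges to one of finitely many sinks.
\end{Th}

\begin{Rem}
For $d\geq3$, Theorem \ref{th:sinks} is false with $p=\infty$, because nontrivial hyperbolic attractors persist under $C^1$--small perturbations. We have not been able to decide whether Theorems \ref{th:ldp}(ii) and \ref{th:limit} extend to $C^1$--generic drifts. Our perturbations have large derivatives on sets of small volume.
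\end{Rem}

\subsection{Outline of the paper}
Section \ref{sec:tree} contains the probabilistic part of the argument and proves Theorem \ref{th:ldp}(ii). In Section \ref{sec:thin} we introduce a perturbation scheme and deduce Theorem \ref{th:ldp}(i). The same scheme gives Theorem \ref{th:sinks} in Section \ref{sec:sinks} and Theorem \ref{th:limit} in Section \ref{sec:limit}.

\section{Proof of Theorem \ref{th:ldp} part (ii)}\label{sec:tree}

\begin{Le}\label{le:open}
If $Q$ $r$--pierces $b$, there are $T>0$ and a $C^0$--neighbourhood of $b$ such that, for any field in this neighbourhood, every orbit on $[0,T]$ enters the open $r$--neighbourhood of $Q$. In particular, $\lambda$ is upper semicontinuous on $C^0$.
\end{Le}

\begin{proof}
Otherwise there are fields $b_n\to b$ with orbits on $[0,n]$ that avoid this open set. By the Arzel\`a--Ascoli theorem, a subsequence converges to an orbit of $b$ on $[0,\infty)$ that avoids it too.
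\end{proof}

We use two classical results. The first is \cite[Chapter 5, Theorem 3.1]{FW}. If $b$ is continuous and the drifts $b_\e$ converge uniformly to $b$, the diffusions satisfy on each bounded time interval the sample path LD principle with speed $\e^{-2}$ and action $I$, uniformly in the starting point.

The second is the Harnack inequality \cite[Theorem 8.20]{GT}. The density is a weak solution of
\[
\partial_i\Bigl(\tfrac{\e^2}2a_{ij}\partial_j\mu^\e+\bigl(\tfrac{\e^2}2\partial_ja_{ij}-b_i\bigr)\mu^\e\Bigr)=0 .
\]
In the variable $x/\e^2$ this equation is uniformly elliptic with uniformly bounded coefficients. Applying the Harnack inequality along a chain of balls of radius $\e^2$ gives
\begin{equation}\label{harnack}
\bigl|\e^2\log\mu^\e(x)-\e^2\log\mu^\e(y)\bigr|\leq C\bigl(|x-y|+\e^2\bigr),\qquad \e\leq1 .
\end{equation}

\begin{Pro}\label{pro:tree}
Suppose that $Q$ $r$--pierces $b$, and let $W_Q$ be given by \eqref{WQ} for this $b$. If $b_n\to b$ uniformly and $\e_n\to0$, then
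\[
\limsup_{n\to\infty}\bigl\|-\e_n^2\log\mu^{\e_n}_{b_n}-W_Q\bigr\|_\infty\leq C\,|Q|\,r ,
\]
with $C$ depending only on $\sigma$ and on a bound for $\|b\|_\infty$.
\end{Pro}

\begin{proof}
We drop the index $n$. By \eqref{harnack} and $\int\mu^\e=1$, we may assume that $-\e^2\log\mu^\e$ converges uniformly to a $C$--Lipschitz function $u$ with $\min u=0$. We must show that $\|u-W_Q\|_\infty\leq C|Q|r$. All estimates below hold for $n$ large, and the constants in $O(\cdot)$ have the same dependence as $C$.

Let $U$ be the open $2r$--neighbourhood of $Q$. Split it into Borel sets $U_q\subset B(q,2r)$, $q\in Q$, each containing a neighbourhood of its point $q$. Then
\begin{equation}\label{mass}
\mu^\e(U_q)=e^{-(u(q)+O(r))/\e^2}.
\end{equation}
Put $h=r/(1+\|b\|_\infty)$ and $Y_k=X_{kh}$.

\smallskip
\noindent $\bullet$ \emph{Returns to $U$.}
By Lemma \ref{le:open} and the choice of $h$, there is an integer $\ell$ such that every orbit of $b$ lies in $U$ at one of the times $h,2h,\dots,\ell h$. The paths that avoid $U$ at these times form a closed set on which $I$ does not vanish. Since $I$ has compact level sets, there is $c>0$ with
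\begin{equation}\label{block}
\sup_x\bbP_x(Y_1,\dots,Y_\ell\notin U)\leq e^{-c/\e^2}.
\end{equation}

\smallskip
\noindent $\bullet$ \emph{Transitions in bounded time.}
Fix $q\in Q$, $y\in\bbT^d$, and a set $A\subset B(y,2r)$ containing a neighbourhood of $y$. Any path from $\overline U_q$ to $\overline A$ has action at least $V(q,y)-O(r)$. Conversely, from $x\in U_q$ we can go straight to $q$, follow an almost optimal path to $y$, and wait there until the next multiple of $h$. This costs at most $V(q,y)+O(r)$. Hence, for all $k_1$ larger than some $k_0$,
\begin{equation}\label{trans}
\sum_{k=1}^{k_1}\bbP_x(Y_k\in A)=e^{-(V(q,y)+O(r))/\e^2}\qquad\text{uniformly in }x\in U_q ,
\end{equation}
and the same holds for $k_1=k_0$. We take $k_0$ that works for all $q,y\in Q$.

\smallskip
\noindent $\bullet$ \emph{The values of $u$ on $Q$.}
Let $Z_1,Z_2,\dots$ be the positions of $Y$ at its successive visits to $U$ at positive times. The restriction of $\mu^\e$ to $U$ is invariant for this induced chain. Therefore the vector $(\mu^\e(U_q))_{q\in Q}$ is invariant for the stochastic matrix
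\[
p(q,q')=\frac1{k_0\,\mu^\e(U_q)}\sum_{j=1}^{k_0}\int_{U_q}\bbP_x(Z_j\in U_{q'})\,\mu^\e(dx).
\]
A visit to $U_{q'}$ at a time $k\leq k_0$ is one of the first $k_0$ visits to $U$. So \eqref{trans} bounds $p(q,q')$ from below.

For the upper bound take an integer $s$ with $cs>\max V$, and put $k_1=(k_0+s)\ell$. If there are fewer than $k_0$ visits up to time $k_1$, at least $s$ of the $k_0+s$ consecutive blocks of length $\ell$ contain no visit. By \eqref{block} this has probability at most $2^{k_0+s}e^{-cs/\e^2}$. Using \eqref{trans} on the complementary event, we conclude that
\[
p(q,q')=e^{-(V(q,q')+O(r))/\e^2}.
\]
By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}, $\mu^\e(U_q)$ is proportional to $\sum_{g\in G\{q\}}\prod_{(z\to z')\in g}p(z,z')$. Each tree has $|Q|-1$ arrows. With \eqref{mass} this gives
\begin{equation}\label{onQ}
u(q)-u(q')=\cT_Q(q)-\cT_Q(q')+O(|Q|r),\qquad q,q'\in Q .
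\end{equation}

\smallskip
\noindent $\bullet$ \emph{The other values of $u$.}
Fix $y$ and let $A=B(y,r)$. Run $Y$ in its stationary state, and take $s$ with $cs>\max u$. Then, for all large $k_1$,
\[
\frac1{k_1}\sum_{k=1}^{k_1}\bbP(Y_0\in U,\,Y_k\in A)\leq\mu^\e(A)\leq\sum_{k=1}^{k_1}\bbP(Y_0\in U,\,Y_k\in A)+e^{-cs/\e^2}.
\]
Indeed, the first inequality is stationarity. For the second, decompose the event $\{Y_{s\ell+1}\in A\}$ according to whether one of $Y_1,\dots,Y_{s\ell}$ lies in $U$, and use \eqref{block}. The term $e^{-cs/\e^2}$ is negligible compared with $\mu^\e(A)$. So \eqref{mass} and \eqref{trans} yield
\[
u(y)=\min_{q\in Q}\bigl[u(q)+V(q,y)\bigr]+O(r).
\]
Minimizing over $y$ gives $\min_Qu=O(r)$. Together with \eqref{onQ}, this shows that $u=W_Q+O(|Q|r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ldp}(ii)]
By \eqref{harnack}, every sequence $-\e_n^2\log\mu_{b_n}^{\e_n}$ with $b_n\to b$ and $\e_n\to0$ has a uniformly convergent subsequence. By Proposition \ref{pro:tree}, any two limits obtained in this way differ by at most $2C\lambda(b)=0$. The same proposition gives \eqref{repr}.
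\end{proof}

\section{Proof of Theorem \ref{th:ldp} part (i)}\label{sec:thin}

Put $m=d-1$. From now on $|A|$ denotes the Lebesgue measure when $A$ is a subset of $\bbR^m$ or $\bbT^d$ (for the finite set $Q$ it still denotes the cardinality). By the Kupka--Smale theorem \cite{PM}, the smooth fields whose zeros and periodic orbits are all hyperbolic are $C^\infty$--dense. Such a field has countably many periodic orbits.

\subsection{A small set crossed by all orbits}
The first lemma is standard; compare \cite{BW}.

\begin{Le}\label{le:sect}
Let $b$ be smooth with hyperbolic zeros, and let $\phi_t$ be its flow. There are $\tau>0$ and a finite union $\Sigma$ of disjoint embedded closed $m$--dimensional balls with the following properties. The map $(t,y)\mapsto\phi_t(y)$ is an embedding of $[0,\tau]\times\Sigma$. Every forward orbit that does not converge to a zero crosses, at arbitrarily large times, the union $\Sigma'$ of the concentric closed balls of half the radius.
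\end{Le}

\begin{proof}
Take an open neighbourhood of the zeros such that any forward orbit staying in it converges to a zero. Its complement is compact, so it is covered by short flow boxes over finitely many transversal discs. We make the discs disjoint one at a time.

A short orbit segment through a point $y$ of the next disc meets the previous ones in finitely many points. Hence there are a ball around $y$ and an interval of small times $t$ for which $\phi_t$ moves this ball off the previous discs. Choose finitely many such balls whose halves cover the disc, and move them by distinct times. Once all discs have been treated, take $\tau$ small.
\end{proof}

We identify $\Sigma$ with a subset of $\bbR^m$ and use $(t,y)$ as coordinates on the \emph{box} $[0,\tau]\times\Sigma$. In these coordinates $b=\partial_t$.

\begin{Le}\label{le:marker}
Let $b$ be a Kupka--Smale field and $\eta>0$. There is a finite union $U$ of open cubes, with $\overline U\subset\operatorname{int}\Sigma$ and $|\overline U|<\eta$, such that every forward orbit crosses $U$ or converges to a zero.
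\end{Le}

\begin{proof}
Let $E$ be the compact set of points of $\Sigma'$ that are not attracted by a zero which is a sink. Fix $\theta>0$. Select each open dyadic cube of side $2^{-n}$ that meets $\Sigma'$, independently, with probability $\theta$. Let $U_n$ be the union of the selected cubes. Let $K_n$ be the compact set of points of $E$ whose forward orbit does not cross $U_n$.

For almost every $y\in E$, the orbit is not periodic, does not converge to a zero, and does not cross the boundary of any dyadic cube. It then crosses $\Sigma'$ at infinitely many distinct points. The number of cubes it meets tends to infinity with $n$, so the probability that $y\in K_n$ tends to $0$. Hence the mean of $|K_n|$ tends to $0$, while the mean of $|U_n|$ is at most $\theta|\Sigma|$.

Taking $\theta$ small and $n$ large, we find a realization with $|U_n|+|K_n|<\eta$. Let $U$ be the union of $U_n$ and of a sufficiently tight finite cover of $K_n$ by open cubes. A forward orbit that does not converge to a zero passes through a point of $E$. Either this point is in $K_n$, or the orbit goes on to cross $U_n$.
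\end{proof}

\subsection{Bottlenecks}
The next lemma realizes any map of a ball at a cost that does not depend on the map. Let $B_\varrho$ be the open ball of radius $\varrho$ about the origin of $\bbR^m$. Call $h$ a \emph{deformation} of $B_\varrho$ if it is the time--one map of a smooth time--dependent field with compact support in $B_\varrho$.

\begin{Le}\label{le:neck}
Fix $p<\infty$ and a compact interval $\Delta$. There is $C$ with the following property. For any $\varrho\leq1$, any deformation $h$ of $B_\varrho$ and any $r>0$, there is a smooth field $Y(t,y)\in\bbR^m$, with compact support in $\operatorname{int}\Delta\times B_{2\varrho}$, such that:
\begin{itemize}
\item[(a)] the flow of $\dot y=Y(t,y)$ across $\Delta$ is $h$;
\item[(b)] every solution starting in $\overline B_\varrho$ lies in $B_r$ at the midpoint of $\Delta$;
\item[(c)] $|Y|\leq C\varrho$ and $\int|D_{t,y}Y|^p\,dt\,dy\leq C\varrho^m$.
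\end{itemize}
\end{Le}

\begin{proof}
Fix a smooth field $w$ with compact support in $B_2$ and $w(z)=z$ on $\overline B_1$. Fix also an integer $k\geq\max(2,p)$. On the first third of $\Delta$, let $\beta$ increase smoothly from $0$ to $1$ and be constant near the endpoints. For $s_1\in(0,1)$ put
\begin{equation}\label{squeeze}
s(t)=1-(1-s_1)\beta(t),\qquad\kappa(t)=s(t)^k,\qquad
Y(t,y)=\varrho\,\dot\kappa(t)\,w\Bigl(\frac y{\varrho\kappa(t)}\Bigr).
\end{equation}
For $|y_0|\leq\varrho$ the curve $\kappa(t)y_0$ is a solution. So the flow $S$ across this third is multiplication by $\kappa_1=s_1^k$ on $\overline B_\varrho$.

Since $k\geq2$, the functions $\dot\kappa$, $\ddot\kappa$ and $\dot\kappa^2/\kappa$ are bounded uniformly in $s_1$. Hence $|Y|+|\partial_tY|\leq C\varrho$. Moreover $|D_yY|\leq C/s(t)$, and $Y(t,\cdot)$ is supported in a set of measure $C\varrho^ms(t)^{km}$. As $km\geq p$, the bounds in (c) hold uniformly in $s_1$. On the last third of $\Delta$ we use the time reversal of this field, whose flow is $S^{-1}$.

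On the middle third, let $H(t,y)$ generate $h$, with compact support in time, and put $Y(t,y)=\kappa_1H(t,y/\kappa_1)$. Its flow is $ShS^{-1}$, so the total flow is $h$. On this third $|Y|\leq C_h\kappa_1$ and $\int|D_{t,y}Y|^p\leq C_h\kappa_1^m$. Taking $s_1$ small gives (b) and (c).
\end{proof}

\subsection{The perturbation scheme}\label{ssec:scheme}
Let $b$ and $\Sigma$ be as in Lemma \ref{le:sect}, and let $F\subset\operatorname{int}\Sigma$ be compact. Put $L=\lceil13\sqrt m\,\rceil$ and $J=L^m$. Divide $[0,\tau]$ into $J$ equal intervals, called \emph{slots}.

Take $\delta$ small, a translate of the lattice $\delta\bbZ^m$, and a radius $\varrho\in[2\sqrt m\,\delta,3\sqrt m\,\delta]$. The \emph{centres} $y_c$ are the lattice points within distance $13J\sqrt m\,\delta$ of $F$. The \emph{cell} $c$ is the closed ball of radius $\varrho$ about $y_c$. We assign a slot to each cell according to the class of its centre modulo $L\delta\bbZ^m$. Then the balls $B(y_c,2\varrho)$ with the same slot are disjoint. An orbit \emph{meets} a cell if its coordinate $y$ belongs to the cell at the beginning of the cell's slot.

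Given $r>0$ and a deformation $h_c$ of each cell, let $Y_c$ be the field of Lemma \ref{le:neck}, placed at $y_c$ in the slot of $c$. Define
\[
\hat b=b+\sum_cY_c\cdot\partial_y .
\]
This field is smooth and has the same zeros as $b$. Across a slot, its flow applies $h_c$ on each cell of that slot and the identity elsewhere. By Lemma \ref{le:neck}(c) and a count of the cells,
\begin{equation}\label{cost}
\|\hat b-b\|_\infty\leq C\delta,\qquad\|\hat b-b\|_{W^{1,p}}^p\leq C|F|+o(1)\quad\text{as }\delta\to0 .
\end{equation}
Here $C$ depends only on $b$, $\Sigma$, $\tau$ and $p$. Both bounds are uniform in $r$ and in the maps $h_c$.

During one passage through the box the coordinate $y$ varies by at most $4\varrho J$. Therefore:
\begin{equation}\label{near}
\begin{gathered}
\text{if $y\in F$ at some time of a passage,}\\
\text{then the entrance point is within $\varrho/4$ of a centre.}
\end{gathered}
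\end{equation}

When all the $h_c$ are the identity we write $b_r$ for $\hat b$. Outside the box, the orbits of $b_r$ are those of $b$. An orbit that crosses $F$ meets a cell $c$, and so passes close to the point $q_c$ given by $y_c$ and the midpoint of its slot. After dividing $r$ by a constant, its distance from $q_c$ is less than $r$. The points $q_c$ do not depend on $r$.

\begin{proof}[Proof of Theorem \ref{th:ldp}(i)]
By Lemma \ref{le:open} the sets $\{\lambda<1/n\}$ are open in $\cX$. By Baire's theorem it is enough to show that they are dense. For this it suffices to approximate a Kupka--Smale field $b$ in $W^{1,p}$.

Apply the scheme with $F=\overline U$ from Lemma \ref{le:marker} and with all $h_c$ equal to the identity. By \eqref{cost}, if $\eta$ and $\delta$ are small then $b_r$ is as close to $b$ as we wish, uniformly in $r$. Let $Q$ consist of the points $q_c$ and the zeros of $b$. Then $Q$ $r$--pierces $b_r$. As $Q$ does not depend on $r$, we get $\lambda(b_r)\leq|Q|r\to0$.
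\end{proof}

\begin{Rem}\label{rem:osgood}
Let $\omega$ be a concave modulus of continuity with $\omega(t)/(t\log(1/t))\to\infty$ as $t\to0$. An example satisfying the Osgood condition is $t\log(1/t)\log\log(1/t)$. Thin drifts are also generic in the closure of the smooth fields in $C^\omega$.

To see this, take $F=\Sigma'$ and $h_c$ equal to the identity. In \eqref{squeeze} use $\kappa=e^{-\Lambda\beta}$ with $\Lambda=m\log(1/\delta)$. The perturbation has supremum $O(\Lambda\delta)$ and Lipschitz constant $O(\Lambda)$, so its $C^\omega$ norm is $O(\Lambda\delta/\omega(\delta))\to0$. The new field is $O(\delta^{m+1})$--pierced by $O(\delta^{-m})$ points.
\end{Rem}

\section{Proof of Theorem \ref{th:sinks}}\label{sec:sinks}

We shall choose the maps $h_c$ so that most of each cell falls into a sink, while volume expands along all the remaining orbits. We first treat the zeros.

\begin{Le}\label{le:zeros}
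Every smooth field is a limit in $W^{1,p}$ of Kupka--Smale fields each of whose zeros is a sink or has positive divergence.
\end{Le}

\begin{proof}
We may assume that $b$ has hyperbolic zeros. Near one of them, taken as the origin, $c|x|\leq|b(x)|\leq C|x|$ and $\|Db\|\leq C$, with $c>0$. Choose a smooth nonincreasing function $f$, equal to $C+1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $-f'\geq2dC+1$ wherever $c\leq f\leq C$. For $\rho$ small, replace $b$ by $b(x)-f(|x|/\rho)x$. The change has $W^{1,p}$ norm $O(\rho^{d/p})$.

The origin is now a sink. At any other zero with $|x|\leq2\rho$ we have $c\leq f\leq C$ and $|x|>\rho$. So the divergence there is at least $-dC-dC+(2dC+1)>0$. Do the same at each zero of $b$. The resulting alternative for the zeros persists under $C^1$--small perturbations, so we can apply the Kupka--Smale theorem once more.
\end{proof}

Let $b$ be as in Lemma \ref{le:zeros}. Take $\Sigma$ and $U$ from Lemmas \ref{le:sect} and \ref{le:marker}, and put $F=\overline U$. By \eqref{cost}, it is enough to show that for all small $\delta$ the scheme can produce a field with the required dynamics.

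Let $B$ be an open neighbourhood of the zeros that are sinks. We take it forward invariant, contained in their basins, and disjoint from the box.

\begin{Le}\label{le:G}
There are $c_0,\eta_0,T_0>0$ and a continuous function $G\geq0$, vanishing outside $(0,\tau)\times U$, such that
\[
\int_0^T(\dv b+G)(x(t))\,dt\geq2c_0T
\]
for every $T\geq T_0$ and every $C^1$ curve in $\bbT^d\setminus B$ with $|\dot x-b(x)|\leq\eta_0$.
\end{Le}

\begin{proof}
Let $\mathcal M$ be the compact set of invariant probability measures of $b$ that vanish on $B$. Let $G_0\geq0$ be continuous and positive exactly on $(0,\tau)\times U$.

If $\nu\in\mathcal M$ is carried by the zeros, then $\int\dv b\,d\nu>0$. Otherwise, by Poincar\'e recurrence, $\nu$ charges points whose orbits do not converge to a zero. These orbits cross $U$, so $\int G_0\,d\nu>0$. Thus the increasing open sets $\{\nu:\int(\dv b+kG_0)\,d\nu>0\}$, $k\geq1$, cover $\mathcal M$. By compactness there are $G=kG_0$ and $c_0>0$ with $\int(\dv b+G)\,d\nu\geq3c_0$ on $\mathcal M$.

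Suppose the claim fails for $T_0=n$ and $\eta_0=1/n$, for every $n$. The empirical measures of the offending curves then accumulate on some $\nu\in\mathcal M$ with $\int(\dv b+G)\,d\nu\leq2c_0$. This is a contradiction.
\end{proof}

Put $M=\tau\max G$. The constants $M$, $c_0$ and $\eta_0$ do not depend on $\delta$.

\medskip
\noindent $\bullet$ \emph{Choice of the cells.}
The stable manifolds of the zeros that are not sinks meet $\Sigma$ in a null set. We translate the lattice so that no centre belongs to this set. The forward $b$--orbits of the centres cross $\Sigma$ at countably many points. We choose $\varrho$ so that none of these points is at distance exactly $\varrho$ from a centre.

Follow the $b$--orbit of $y_c$, starting at the end of the slot of $c$. If it crosses $U$ then it meets a cell. So there are two cases:
\begin{itemize}
\item[(1)] it enters $B$ without meeting any cell;
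\item[(2)] it meets a first cell $c'$, and it does so at an interior point.
\end{itemize}
The same case, with the same $c'$, occurs for all $y$ near $y_c$. In case (2) this defines a smooth map $R_c$ from a neighbourhood of $y_c$ into the interior of $c'$. These orbits meet no cell on the way. Hence the description, and the map $R_c$, are the same for $\hat b$, whatever deformations we use.

\medskip
\noindent $\bullet$ \emph{Choice of the deformations.}
Each $h_c$ will be a rescaled copy of one radial deformation $h$ of $B_1$. Choose $\frac12<s_0<s_1<s_2<1$, with $s_0$ so close to $1$ that
\[
1-s_0<\frac1{4J},\qquad e^M(1-s_0^m)<\frac{s_0^m}2,\qquad|R_c(y_c)-y_{c'}|<s_0\varrho\ \text{ in case (2)}.
\]
Put $v_i=s_i^m$. For any small $\theta>0$ there is a smooth function $g$ on $[0,1]$, with $g'>0$ and $g(v)=v$ near $1$, such that
\begin{gather*}
g(v)=\theta^mv\ \text{ on }[0,v_0],\qquad g(v_1)\leq(2\theta)^m,\qquad g(v_2)=v_0,\\
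g'\geq e^M\ \text{ on }[v_1,v_2],\qquad g'\geq1\ \text{ on }[v_2,1].
\end{gather*}
Let $h$ be the radial map with $|h(y)|^m=g(|y|^m)$. It is a deformation of $B_1$, by linear interpolation with the identity, and $\det Dh(y)=g'(|y|^m)$. If $|y|\geq s_2$, then both $|y|$ and $|h(y)|$ lie in $[s_0,1]$, so $y$ moves by less than $1/(4J)$.

Call \emph{hole} of $c$ the closed ball of radius $s_1\varrho$ about $y_c$. We have obtained:
\begin{itemize}
\item[(A)] $h_c$ maps the hole into $\overline B(y_c,2\theta\varrho)$, and it is the homothety of ratio $\theta$ on $\overline B(y_c,s_0\varrho)$;
\item[(B)] outside the hole $\det Dh_c\geq1$, and $\det Dh_c\geq e^M$ at those of these points that $h_c$ moves by at least $\varrho/(4J)$.
\end{itemize}

\medskip
\noindent $\bullet$ \emph{Orbits that meet a hole.}
Take $\theta$ small. By (A), in case (1) the whole hole of $c$ flows into $B$. In case (2), $R_c\circ h_c$ maps the hole of $c$ into $B(y_{c'},s_0\varrho)$, and it has Lipschitz constant at most $1/2$ on $\overline B(y_c,s_0\varrho)$.

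The partially defined map $c\mapsto c'$ acts on a finite set. By the contraction principle, each of its cycles gives a periodic sink of $\hat b$. Every orbit that meets a hole converges to one of these sinks or enters $B$.

\medskip
\noindent $\bullet$ \emph{The other orbits.}
Let $E$ be the set of points whose forward $\hat b$--orbit never meets a hole and never enters $B$. It remains to show that $|E|=0$.

In the box, Lebesgue measure has a smooth positive density with respect to $dt\,dy$, and $|Y_c|\leq C\delta$. Therefore
\[
\dv\hat b=\dv b+\sum_c\dv_yY_c+O(\delta),
\]
with a constant depending only on $b$ and on the box. By Liouville's formula, the integral of $\dv_yY_c$ across its slot is $\log\det Dh_c$ at the point where the slot is entered.

Consider a complete passage through the box of an orbit in $E$. By (B), the integral of $\sum_c\dv_yY_c$ over the passage is nonnegative. Suppose that $G$ does not vanish identically on the passage. By \eqref{near}, the entrance point is within $\varrho/4$ of some centre $y_c$. The hole of $c$ has radius larger than $\varrho/2$, and the orbit avoids it. So the orbit is displaced by more than $\varrho/4$ in the earlier slots, and by at least $\varrho/(4J)$ in one of them. By (B), the integral is then at least $M$. In both cases it is at least the integral of $G$ over the passage.

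Now let $\delta$ be small, so that in particular $\|\hat b-b\|_\infty\leq\eta_0$. For every orbit in $E$ and $T\geq T_0$, Lemma \ref{le:G} gives
\[
\int_0^T\dv\hat b\,dt\geq\int_0^T(\dv b+G)\,dt-C\delta T-C'\geq c_0T-C' .
\]
The constant $C'$ depends on $\hat b$ and accounts for the at most two incomplete passages. For $T$ large, the time--$T$ map of $\hat b$ thus has Jacobian at least $2$ on $E$. It is injective and maps $E$ into itself. Hence $2|E|\leq|E|$, and $|E|=0$. \qed

\begin{Rem}\label{rem:inf}
For every $n$, a generic drift has $n$ disjoint compact regions with smooth boundary on which it points strictly inwards. It costs a positive action to leave such a region, so each contains a different class in the sense of \cite{FW}.

The property is open in $C^0$. By Theorem \ref{th:sinks}, for density it is enough to split one sink into $n$ sinks. If the sink is a zero, we insert a rescaled copy of a fixed field with $n$ sinks in a small ball; the derivatives stay bounded. If it is a periodic orbit, its Poincar\'e map $P$ preserves orientation. So there is a deformation $h$ of an arbitrarily small ball such that $h\circ P$ has $n$ hyperbolic attracting fixed points, and we apply Lemma \ref{le:neck}.
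\end{Rem}

\section{Proof of Theorem \ref{th:limit}}\label{sec:limit}

Fix a metric $D$ for the weak convergence of probability measures. Let $\mathcal O_\eta$ be the set of $b\in\cX$ for which there are a probability measure $\nu$, a $C^0$--neighbourhood of $b$ and $\e_0>0$ such that $D(\mu^\e_{\tilde b},\nu)<\eta$ for all $\tilde b$ in the neighbourhood and all $\e<\e_0$. This set is open. For $b\in\bigcap_n\mathcal O_{1/n}$ the measures $\mu^\e_b$ converge.

By Theorem \ref{th:sinks}, it is therefore enough to approximate in $W^{1,p}$, by elements of $\mathcal O_\eta$, a smooth field $b$ with hyperbolic zeros whose sinks $\Gamma_1,\dots,\Gamma_n$ attract almost every point. We shall make one of the sinks deeper than everything else, by a margin that exceeds the error in Proposition \ref{pro:tree}.

Choose disjoint compact neighbourhoods $N_i$ of the sinks and smooth functions $\psi_i:\bbT^d\to[0,1]$ with the following properties. The function $\psi_i$ vanishes exactly on $\Gamma_i$, the set $\{\psi_i<1\}$ is the interior of $N_i$, and $b\cdot\nabla\psi_i<0$ where $0<\psi_i<1$. Moreover $N_i$ is a sublevel set of a strict Lyapunov function of $\Gamma_i$, of which $\psi_i$ is a nondecreasing function. Fix a point $q_i\in\Gamma_i$ for each $i$.

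\medskip
\noindent $\bullet$ \emph{Piercing the complement of the basins.}
The complement $K$ of the basins is compact, invariant and null. Take $\Sigma$ from Lemma \ref{le:sect}. By invariance, $F=K\cap\Sigma'$ is null in $\Sigma$. Apply the scheme of Section \ref{ssec:scheme} to $F$, with all $h_c$ equal to the identity. For $\delta$ small the fields $b_r$ are close to $b$ uniformly in $r$, by \eqref{cost}. They coincide with $b$ on every $N_i$, and the basins of their sinks are still dense.

Let $Q$ consist of the points $q_c$, the zeros in $K$, and $q_1,\dots,q_n$. It does not depend on $r$, it $r$--pierces $b_r$, and $Q\cap N_i=\{q_i\}$.

Let $I$, $V$ and $\cT=\cT_Q$ refer to $b_r$. The basins are dense and $V$ is continuous, so for every $z\in Q$ there is $i$ with $V(z,q_i)=0$. If $z\neq q_i$, take a tree rooted at $z$, add the arrow $z\to q_i$ and delete the arrow leaving $q_i$. This shows that $\cT(q_i)\leq\cT(z)$. Hence the minimum of $\cT$ is attained at some $q_i$. We restrict to a sequence $r_k\to0$ along which this index $i$ is constant, and we write $\psi=\psi_i$.

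\medskip
\noindent $\bullet$ \emph{Deepening one sink.}
Fix $s>0$ small, independently of $r$, and put
\[
b_r'=b_r-s\,a\nabla\psi .
\]
Primes will refer to this field. Its orbits in $N_i$ converge to $\Gamma_i$, and it equals $b_r$ outside $N_i$. So it is still $r$--pierced by $Q$. Since $b_r\cdot\nabla\psi\leq0$, every path $\varphi$ from $x$ to $y$ satisfies
\[
I'(\varphi)=I(\varphi)+s\int\nabla\psi\cdot(\dot\varphi-b_r)\,dt+\frac{s^2}2\int\nabla\psi\cdot a\nabla\psi\,dt
\geq I(\varphi)+s\bigl(\psi(y)-\psi(x)\bigr).
\]
Consequently $V'(q_i,x)\geq s\psi(x)$ for all $x$. Moreover, for $z,z'\in Q\setminus\{q_i\}$,
\[
V'(z,z')\geq V(z,z'),\qquad V'(q_i,z')\geq V(q_i,z')+s,\qquad V'(z,q_i)=V(z,q_i).
\]
The last identity holds because both sides equal the least action needed to reach $N_i$ from $z$. A tree rooted at $z\neq q_i$ contains an arrow leaving $q_i$. Therefore $\cT'(z)\geq\cT(z)+s$.

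On the other hand, a path from $z$ to $z'$ either avoids $N_i$ or reaches it. So
\[
\min\{V'(z,z'),V'(z,q_i)\}\leq V(z,z').
\]
Redirecting some arrows of a tree to its root gives again a tree. Hence $\cT'(q_i)\leq\cT(q_i)$.

Since $q_i$ minimizes $\cT$, we obtain $\cT'(z)\geq\cT'(q_i)+s$ for all $z\in Q\setminus\{q_i\}$. Inserting this in \eqref{WQ} gives
\begin{equation}\label{lower}
W'_Q(x)\geq\min\{V'(q_i,x),\,s\}\geq s\,\psi(x),\qquad x\in\bbT^d .
\end{equation}

\medskip
\noindent $\bullet$ \emph{Conclusion.}
The fields $b'_{r_k}$ are uniformly bounded and as close to $b$ in $W^{1,p}$ as we wish. We claim that one of them belongs to $\mathcal O_\eta$. Let $\nu$ be the unique invariant probability measure on $\Gamma_i$.

Suppose the claim is false. By Proposition \ref{pro:tree} and \eqref{lower}, for each $k$ we can find $\e_k<1/k$ and $\tilde b_k$ with $\|\tilde b_k-b'_{r_k}\|_\infty<1/k$ such that $\mu_k=\mu^{\e_k}_{\tilde b_k}$ satisfies
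\[
D(\mu_k,\nu)\geq\eta,\qquad-\e_k^2\log\mu_k\geq s\psi-C|Q|r_k-1/k .
\]
By the second inequality, any weak limit point $\mu$ of $(\mu_k)$ is carried by $\{\psi=0\}=\Gamma_i$. On $N_i$ the fields $\tilde b_k$ converge uniformly to $b-s\,a\nabla\psi$, which equals $b$ on $\Gamma_i$. Passing to the limit in the stationarity equation gives $\int b\cdot\nabla f\,d\mu=0$ for every smooth $f$. Thus $\mu$ is invariant for $b$, and $\mu=\nu$. This contradicts the first inequality. \qed

\end{document}
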